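\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\lb}{\lambda_\circ}
\newcommand{\ub}{u_\circ}
\newcommand{\pb}{\phi_\circ}
\newcommand{\xb}{\xi_\circ}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

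\begin{document}
\title{Validation of Symmetry-Breaking Bifurcation Points\\
       with Higher-Dimensional Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symmetry-breaking bifurcation can be established by finding a nondegenerate
zero of an extended nonlinear system. Breden, Sander, and Wanner recently proved
this for one-dimensional kernels. Nonabelian symmetries, however, force kernels
of higher dimension. We adapt the extended system to every absolutely
irreducible kernel of a finite symmetry group, and we determine up to which
kernel dimension its zeros still certify a bifurcation. The answer is seven. In
dimensions one to seven other than four no further hypothesis is needed, and in
dimension four one generic scalar condition suffices. In dimension eight we
construct a group of order~$160$ and an open set of equivariant problems in which
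the symmetric state loses stability, but no equilibria bifurcate. This disproves
the generic form of the Ize conjecture, in the smallest dimension possible for a
finite group.

\bigskip\noindent
{\bf AMS subject classifications:} Primary: 37G40, 65P30; Secondary: 20C15,
35B32, 37C81.

\bigskip\noindent
{\bf Keywords:} Bifurcations, symmetry-breaking, extended systems, absolutely
irreducible representations, Ize conjecture
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The equilibria of a parameter-dependent evolution equation typically lie on
smooth branches, and the points where these branches meet determine much of the
global picture. In equations with symmetry such points occur robustly: a
symmetric state loses stability, and less symmetric states appear. The local
theory is classical~\cite{CL,GSS}, but its hypotheses are hard to check on a
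branch which is not known in closed form.

One remedy is to append to the equilibrium equation the equation for a kernel
function. The resulting extended system has a nondegenerate zero at the
bifurcation point~\cite{WS}, and such a zero can be validated by computer. This
was carried out for reflection symmetries in~\cite{LSW} and for cyclic symmetries
in~\cite{RSW}. Breden, Sander, and Wanner~\cite{BSW} then proved a general
theorem in terms of an invariant symmetry subspace, which covers both
transcritical and pitchfork bifurcations. A related branching lemma for
invariant subspaces is given in~\cite{NSS}.

The theorem of~\cite{BSW} requires a one-dimensional kernel, and its extended
system is singular otherwise. Under a finite group~$G$, however, the generic
kernel is an absolutely irreducible representation~$V$, that is, one which
commutes only with scalars~\cite{GSS}. Its dimension can be arbitrarily large.
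Removing the restriction therefore leads to the following question.
\begin{quote}\em
If a symmetric equilibrium loses stability through an absolutely irreducible
kernel, do other equilibria bifurcate, at least for generic nonlinearities?
\end{quote}
A positive answer is known as the Ize conjecture, see~\cite{Field,LM}. It holds
if some subgroup has a fixed point space of odd dimension in~$V$~\cite{CL}; a
recent global version of this criterion is~\cite{Ghanem}. Lauterbach and
Matthews~\cite{LM} showed that such a subgroup need not exist in dimension four,
and further examples in dimensions four and eight were given in~\cite{La,LS}. Yet
for every family analyzed in these papers, equilibria still bifurcate
generically. Whether this is always so is stated as an open problem
in~\cite{LM,LS}. In dimension six, Ruan~\cite{Ruan} found an odd-dimensional
fixed point space for all solvable groups, and raised the question for all
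dimensions congruent to two modulo four.

In this paper we extend the theorem of~\cite{BSW} to the largest range of kernel
dimensions $d \le d_0$ in which it can hold. More precisely:
\begin{itemize}
\item We modify the extended system so that it is nondegenerate exactly at
transversal crossings with kernel~$V$. It still contains a single kernel
function, and for $d = 1$ it is the system of~\cite{BSW}.
\item We prove that its zeros certify a symmetry-breaking bifurcation for every
finite group and every $d \le 7$. A generic condition on the nonlinearity is
needed only for $d = 4$.
\item We show that this fails for $d = 8$ on an open set of problems. The answer
to the above question is therefore negative.
\end{itemize}
We also show that the unconditional result for $d = 2$ and $d = 6$ does not
extend to all $d \equiv 2 \pmod 4$. None of the proofs uses a computer.

Several tools are borrowed. Confining the kernel function to a symmetry-adapted
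subspace is an idea from numerical bifurcation theory~\cite{DW}. The reduction
to a vector field on a sphere is standard~\cite{Field}, and nowhere vanishing
equivariant fields were studied by Komiya~\cite{Komiya}. Our group in dimension
eight follows the two-block pattern of~\cite{LS}. The new contributions are the
eight-dimensional example, the treatment of all groups in dimensions four and
six, and the example of dimension two modulo four.

Section~\ref{sec:general} sets up the framework and the extended system, and
Section~\ref{sec:results} states the main results. Section~\ref{sec:parity}
analyzes fixed point spaces, Section~\ref{sec:four} treats four-dimensional
kernels, and Section~\ref{sec:eight} contains the counterexample.

\section{A general framework for multiple kernels}
\label{sec:general}

Throughout, $G$ is a finite group and~$V$ is an absolutely irreducible real
orthogonal representation of dimension~$d$, with unit sphere~$S$. A
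superscript~$H$ denotes the fixed point space of a subgroup~$H$. We
write~$\cP_k$ for the space of equivariant homogeneous polynomial maps $V \to V$
of degree~$k$.

\subsection{Bifurcation from a one-dimensional kernel}

We begin with two assumptions. For the trivial group they are the ones used
in~\cite{BSW}.

\begin{assumption}[Symmetry]
\label{ass:sym}
The group~$G$ acts by bounded linear operators on real Banach spaces~$X$
and~$Y$, and $F : \R \times X \to Y$ is smooth and equivariant. The closed
subspaces $X_\sym \subset X^G$ and $Y_\sym \subset Y^G$ satisfy
$F(\R \times X_\sym) \subset Y_\sym$. At the point
$(\lb,\ub) \in \R \times X_\sym$, both $L = D_uF(\lb,\ub) : X \to Y$ and its
restriction $X_\sym \to Y_\sym$ are Fredholm of index zero.
\end{assumption}

\begin{assumption}[Transversal crossing]
\label{ass:cross}
We have $F(\lb,\ub) = 0$, the kernel~$N(L)$ is isomorphic to~$V$, and
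$N(L) \cap X_\sym = \{0\}$. If $\xb \in X_\sym$ is the unique solution of
$L\xb + D_\lambda F(\lb,\ub) = 0$ and
\[
  B\phi = D_{\lambda u}F(\lb,\ub)[\phi] + D_{uu}F(\lb,\ub)[\phi,\xb] ,
\]
then $B\phi \notin R(L)$ for some $\phi \in N(L)$.
\end{assumption}

We call~$(\lb,\ub)$ a {\em symmetry-breaking bifurcation point\/} if each of its
neighborhoods contains a zero of~$F$ with $u \notin X_\sym$. The result to be
extended is the following.

\begin{theorem}[{\cite[Theorems~2.4 and~2.5]{BSW}}]
\label{thm:bsw}
Let~$G$ be trivial, so that $d = 1$, and let Assumption~\ref{ass:sym} hold. Then
Assumption~\ref{ass:cross} holds if and only if, for some $\ell \in X^*$, the map
\[
  \R \times X_\sym \times X \ni (\lambda,u,\phi) \mapsto
  \left( \ell(\phi)-1, \, F(\lambda,u), \, D_uF(\lambda,u)[\phi] \right)
  \in \R \times Y_\sym \times Y
\]
has a nondegenerate zero~$(\lb,\ub,\pb)$ with $\pb \notin X_\sym$. In this case a
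smooth curve of zeros of~$F$ leaves~$X_\sym$ at~$(\lb,\ub)$. The bifurcation is
transcritical if $D_{uu}F(\lb,\ub)[\pb,\pb] \notin R(L)$, and of pitchfork type
otherwise.
\end{theorem}

Here and below, a zero is nondegenerate if the Fr\'echet derivative at it is
invertible.

\subsection{Reduction to the kernel}

Let both assumptions hold, and identify~$N(L)$ with~$V$. The operator~$B$ is
equivariant, so $\{\phi \in V : B\phi \in R(L)\}$ is a proper subrepresentation
and hence zero. Since~$L$ has index zero, this gives
\begin{equation} \label{eq:split}
  Y = R(L) \oplus B(V) , \qquad B|_V \mbox{ injective.}
\end{equation}
Let~$\Pi$ be the projection onto~$B(V)$ along~$R(L)$, and let~$\tilde X$ be a
closed invariant complement of~$V$ in~$X$. By the implicit function theorem, the
zeros of~$F$ in $\R \times X_\sym$ near~$(\lb,\ub)$ form a curve
$u = u_s(\lambda)$ with $u_s'(\lb) = \xb$. Moreover, the equation
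$(I-\Pi)F(\lambda,u_s(\lambda)+v+w) = 0$ has a locally unique solution
$w = w(\lambda,v) \in \tilde X$. The {\em reduced map\/}
\[
  f(\lambda,v) = (B|_V)^{-1} \, \Pi F(\lambda, u_s(\lambda) + v + w(\lambda,v))
  \in V
\]
is smooth and equivariant, and $f(\lambda,0) = 0$. Its zeros with $v \ne 0$
correspond to the nearby zeros of~$F$ outside~$X_\sym$, and we call~$|v|$ their
amplitude. Absolute irreducibility gives $D_vf(\lambda,0) = c(\lambda) I$. From
$D_vw(\lb,0) = 0$ and $\Pi L = 0$ one obtains $c(\lb) = 0$ and $c'(\lb) = 1$. We
denote by $P_k \in \cP_k$ the Taylor term of degree~$k$ of~$f(\lb,\cdot)$.

\begin{remark} \label{rem:generic} \rm
Suppose that $d \ge 2$. The projection~$\pi$ onto~$V$ along~$\tilde X$ then
annihilates~$X^G$. For $P \in \cP_k$ with $k \ge 2$, the map $F + BP(\pi u)$ again
satisfies both assumptions, and its reduced map is $f + P$. Thus every value
of~$P_k$ occurs, and an open and dense condition on~$P_k$ is a generic condition
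on~$F$.
\end{remark}

If $E = V^H$ is a plane, every equivariant map~$P$ leaves it invariant, and we
set $\Theta_P(\omega) = \det_E(\omega,P(\omega))$ for $\omega \in E \cap S$.
Let~$k_E$ be the least~$k$ such that $\Theta_P \not\equiv 0$ for some
$P \in \cP_k$. A {\em real eigenvector\/} of a homogeneous map~$P$ is a vector
$v \ne 0$ with $P(v) \in \R v$.

\begin{lemma}[Three tests] \label{lem:tests}
Let Assumptions~\ref{ass:sym} and~\ref{ass:cross} hold.
\begin{itemize}
\item[(a)] If $\dim V^H$ is odd, then~$F$ has zeros in
$\R \times (X^H \setminus X_\sym)$ of every small amplitude, and they tend
to~$(\lb,\ub)$ with the amplitude.
\item[(b)] The same is true if $E = V^H$ is a plane and~$\Theta_{P_k}$ changes sign
for $k = k_E$.
\item[(c)] If an element of~$G$ acts as~$-I$ on~$V$ and~$P_3$ has no real
eigenvector, then all zeros of~$F$ near~$(\lb,\ub)$ lie in $\R \times X_\sym$.
\end{itemize}
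\end{lemma}

\begin{proof}
The map $h(\lambda,r,\omega) = f(\lambda,r\omega)/r$, where $\omega \in S$, extends
smoothly to $r = 0$ with value~$c(\lambda)\omega$. Hence the equation
$h \cdot \omega = 0$ has a locally unique smooth solution
$\lambda = \Lambda(r,\omega)$, with $\Lambda(0,\omega) = \lb$. The zeros of
amplitude~$r$ correspond exactly to the zeros of the equivariant tangent field
$Z_r(\omega) = h(\Lambda(r,\omega),r,\omega)$ on~$S$.

In case~(a) the field~$Z_r$ is tangent to the even-dimensional sphere
$S \cap V^H$, and so it vanishes somewhere on it. In case~(b), the Taylor terms
of~$f(\lambda,\cdot)$ of degree less than~$k$ are radial on~$E$ for
every~$\lambda$. Therefore
$\det_E(\omega,Z_r(\omega)) = r^{k-1}(\Theta_{P_k}(\omega) + o(1))$, and the
intermediate value theorem applies. In case~(c) the map~$f$ is odd in~$v$.
Thus~$r^{-2}Z_r$ converges uniformly to the tangential part of~$P_3$, which has no
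zeros.
\end{proof}

\subsection{Detecting the crossing via an extended system}

For $d \ge 2$ the system in Theorem~\ref{thm:bsw} is singular, since~$\phi$ can
move within $N(L) \cap N(\ell)$. We remove these directions with a projection.
Fix $v_0 \in S$ and define, as operators on any representation of~$G$,
\[
  \Pi_V = \frac{d}{|G|} \sum_{g \in G} \operatorname{tr}(g|_V) \, g ,
  \qquad
  p = I - \Pi_V + \frac{d}{|G|} \sum_{g \in G} (g v_0 \cdot v_0) \, g .
\]
By the Schur orthogonality relations, $\Pi_V$ is the projection onto the
isotypic component of~$V$. The operator~$p$ acts on~$V$ as the projection
onto~$\R v_0$, and on every other irreducible representation as the identity. It
is therefore a projection, it is the identity on~$X^G$, and $p = I$ if $d = 1$.
For $u \in X_\sym$ the operator~$D_uF(\lambda,u)$ commutes with~$p$. Given
$\ell \in X^*$, we can thus define
\begin{equation} \label{eq:ext}
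  \cF : \left\{ \begin{array}{c}
    \R \times X_\sym \times pX \to \R \times Y_\sym \times pY \\[0.5ex]
    (\lambda,u,\phi) \mapsto
    (\ell(\phi)-1, \, F(\lambda,u), \, D_uF(\lambda,u)[\phi]) .
  \end{array} \right.
\end{equation}
A zero of~$\cF$ is called {\em admissible\/} if $\phi \notin X_\sym$ and
$\Pi_V\phi \ne 0$. Both conditions are open, so they can be checked from an
enclosure of~$\phi$.

\begin{theorem}[Crossings via extended systems] \label{thm:ext}
Let Assumption~\ref{ass:sym} hold. Then Assumption~\ref{ass:cross} holds if and
only if, for some $\ell \in X^*$, the map~$\cF$ has an admissible nondegenerate
zero~$(\lb,\ub,\pb)$.
\end{theorem}

\begin{proof}
The derivative of~$\cF$ at~$(\lb,\ub,\pb)$ maps
$(\tilde\lambda,\tilde u,\tilde\phi)$ to
\[
  \left( \ell(\tilde\phi), \;\; \tilde\lambda D_\lambda F + L\tilde u, \;\;
  \tilde\lambda D_{\lambda u}F[\pb] + D_{uu}F[\pb,\tilde u] + L\tilde\phi \right).
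\]
Suppose first that Assumption~\ref{ass:cross} holds. Let~$\pb$ span the
line~$pN(L)$, and choose~$\ell$ with $\ell(\pb) = 1$. This gives an admissible
zero. We prescribe the value~$(a,y,z)$ of the derivative. The second equation is
equivalent to $\tilde u = u_1 + \tilde\lambda\xb$, where $u_1 \in X_\sym$ solves
$Lu_1 = y$. The third one then reads
\[
  \tilde\lambda B\pb + L\tilde\phi = z - D_{uu}F[\pb,u_1] \in pY .
\]
Applying~$p$ to~\eqref{eq:split} gives $pY = L(pX) \oplus \R B\pb$.
Hence~$\tilde\lambda$ is determined uniquely, and~$\tilde\phi$ is determined up to
a multiple of~$\pb$. The first equation fixes this multiple.

Conversely, let~$(\lb,\ub,\pb)$ be an admissible nondegenerate zero. For
$\tilde\phi \in pN(L)$ with $\ell(\tilde\phi) = 0$, the triple $(0,0,\tilde\phi)$
lies in the kernel of the derivative. Thus $pN(L) = \R\pb$. Every irreducible
summand of~$N(L)$ contributes at least one dimension to~$pN(L)$, so~$N(L)$ is
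irreducible. Since $\Pi_V\pb \ne 0$, it is isomorphic to~$V$. Next,
$N(L) \cap X_\sym \subset pN(L) = \R\pb$, and so this intersection is zero. If
$B\pb \in R(L)$, we could write $B\pb = -L\tilde\phi$ with $\tilde\phi \in pX$ and
$\ell(\tilde\phi) = 0$. Then $(1,\xb,\tilde\phi)$ would lie in the kernel of the
derivative, which is impossible.
\end{proof}

\section{Results}
\label{sec:results}

We call~$V$ {\em even\/} if $\dim V^H$ is even for every subgroup $H \subset G$.
Our first main result describes what a validated zero of~\eqref{eq:ext} proves.

\begin{theorem}[Symmetry-breaking from multiple kernels] \label{thm:main}
Let Assumption~\ref{ass:sym} hold, and let~$(\lb,\ub,\pb)$ be an admissible
nondegenerate zero of~$\cF$.
\begin{itemize}
\item[(a)] If~$V$ is not even, then~$(\lb,\ub)$ is a symmetry-breaking bifurcation
point. This is the case for every group~$G$ if~$d$ is odd, $d = 2$, or $d = 6$.
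\item[(b)] If $d = 4$ and~$V$ is even, then there are an integer $2 \le k \le 11$
and a nonzero linear functional~$\gamma$ on~$\cP_k$, depending only on~$G$
and~$V$, such that~$(\lb,\ub)$ is a symmetry-breaking bifurcation point whenever
$\gamma(P_k) \ne 0$.
\end{itemize}
In both cases there are bifurcating solutions of every small amplitude.
\end{theorem}

If some~$V^H$ is a line, then Theorem~\ref{thm:bsw} applies to
$F : \R \times X^H \to Y^H$ and also determines the type of the branch in~$X^H$.
Theorem~\ref{thm:main} does not need such a line. The second main result shows
that neither the generic condition nor the range $d \le 7$ can be improved.

\begin{theorem}[Crossings without bifurcation] \label{thm:sharp}
\mbox{}
\begin{itemize}
\item[(a)] For every even~$V$ there is a problem with an admissible
nondegenerate zero of~$\cF$ which is not a symmetry-breaking bifurcation point.
\item[(b)] There are a group~$G$ of order~$160$, an absolutely irreducible
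representation~$V$ of dimension eight, and a nonempty open set
$\cU \subset \cP_3$ with the following property. Whenever
Assumptions~\ref{ass:sym} and~\ref{ass:cross} hold and $P_3 \in \cU$, the only
zeros of~$F$ near~$(\lb,\ub)$ are those on the symmetric branch. Examples with this
property exist in every dimension divisible by eight.
\end{itemize}
\end{theorem}

Even representations of dimension four exist by~\cite{LM}, so part~(a) shows
that a condition is needed in Theorem~\ref{thm:main}(b). Part~(b) disproves the
generic Ize conjecture, and by Theorem~\ref{thm:main} no finite group does so in
a smaller dimension.

The phenomenon occurs in diffusion problems. Let $C \in \cU$ be the cubic map of
Section~\ref{sec:eight}, let $\kappa \in \R$, and consider
\[
  \partial_t u = \Delta u + \lambda u + C(u) - \kappa |u|^2 u ,
  \qquad u(t,x) \in \R^8 ,
\]
with Neumann boundary conditions on a smooth bounded domain. The group acts on
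the values of~$u$, and $X_\sym = \{0\}$. The zero state loses stability at
$\lambda = 0$, the kernel consists of the constant functions, and the reduced map
is the reaction term. No equilibrium bifurcates, and this remains true if the
cubic term is changed by a small equivariant one or if equivariant terms of
higher order are added.

Our last result answers the question raised in~\cite{Ruan}.

\begin{proposition}[Dimensions two modulo four] \label{prop:twomodfour}
There is a finite group with an even absolutely irreducible representation of
dimension $\binom{32}{16} \equiv 2 \pmod 4$.
\end{proposition}

We do not determine the full set of dimensions in which the generic conjecture
fails. In particular, dimensions ten and twelve remain open.

\section{The parity of fixed point spaces}
\label{sec:parity}

We replace~$G$ by its image in~$O(V)$. Three elementary facts will be used for
even~$V$.
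\begin{itemize}
\item[(E1)] Every character $\epsilon : H \to \{\pm1\}$ of a subgroup occurs in~$V$
with even multiplicity, as one sees by comparing~$V^H$ with~$V^{\ker\epsilon}$.
Consequently~$V$ is also even for the group~$\pm G$.
\item[(E2)] We have $G \subset SO(V)$, because an orthogonal map of
determinant~$-1$ in even dimension has a fixed point space of odd dimension.
\item[(E3)] The representation~$V$ is not induced from a one-dimensional real
character. By Frobenius reciprocity, that character would occur exactly once.
\end{itemize}

\subsection{Even representations admit no unconditional result}

The following argument is the usual cancellation of zeros, carried out one orbit
type at a time; compare~\cite{Komiya}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We construct a smooth equivariant tangent field~$Z$ on~$S$ without zeros. Start
with any such field, possibly with zeros, and treat the conjugacy classes of
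isotropy subgroups in order of decreasing cardinality. Let~$H$ represent the next
class, let $M = S \cap V^H$, and let $M_0 \subset M$ be the set of points with
isotropy exactly~$H$. By induction, $Z$ has no zeros on $M \setminus M_0$.

The sphere~$M$ has odd dimension, and $M \setminus M_0$ is a finite union of
subspheres of codimension at least two. Hence~$M_0$ is connected. The group
$W = N_G(H)/H$ acts freely on it. If $\dim M = 1$, then $M_0 = M$ and~$W$ acts by
rotations, and we use the unit rotation field on~$M$. Otherwise, after a small
perturbation the induced field on~$M_0/W$ has finitely many zeros, whose indices
add up to $\chi(M)/|W| = 0$. These zeros lie in an embedded ball, and Hopf's
theorem removes them by a change inside this ball.

In both cases the restriction of~$Z$ to~$M$ has changed only on a compact subset
of~$M_0$. We transport the change to the translates of~$M_0$, keep~$Z$ on the orbit
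types already treated, and extend to~$S$ by Tietze's theorem, smoothing, and
averaging. This completes the induction.

Now take $X = Y = V$, $X_\sym = Y_\sym = \{0\}$, and
$F(\lambda,v) = \lambda v + e^{-1/|v|^2} Z(v/|v|)$. Both assumptions hold
at~$(0,0)$, and~$F$ has no zero with $v \ne 0$.
\end{proof}

\subsection{Dimension six}

We use two published results. First, a finite solvable group has no even
absolutely irreducible representation of dimension six~\cite{Ruan}. Second, the
only finite quasi-simple groups with a faithful absolutely irreducible real
representation of dimension six are~$A_7$, $PSL_2(7)$, and~$PSU_4(2)$~\cite{HM}.
These three representations occur exactly once in the transitive permutation
representations of degrees~$7$, $7$, and~$27$, respectively~\cite{Atlas}. So in
each of them a point stabilizer fixes exactly a line.

\begin{proposition} \label{prop:six}
No finite group has an even absolutely irreducible representation of dimension
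six.
\end{proposition}

\begin{proof}
Suppose that~$V$ is one. By~(E1) we may assume $-I \in G$. There is no complex
structure~$J$ on~$V$ with $gJg^{-1} = \pm J$ for all~$g$. Indeed, by absolute
irreducibility some~$g$ would be antilinear on~$\C^3$, and then $\det g = -1$,
contrary to~(E2).

Let~$N$ be a normal subgroup, and let~$r$ be the number of real isotypic
components of~$V|_N$. By Clifford's theorem, $V$ is induced from one
component~$V_0$, on which its stabilizer~$G_0$ acts absolutely irreducibly. We show
that $r = 1$. The case $r = 6$ contradicts~(E3). If $r = 3$, then~$G$ is a finite
subgroup of $O(2) \wr S_3$ and hence solvable, which is excluded.

If $r = 2$, write $V = V_0 \oplus V_1$. Up to sign, $G_0$ acts on~$V_0$ as the
tetrahedral, octahedral, or icosahedral group. The first two permute the
coordinate axes transitively, contrary to~(E3). In the third case let~$K$ be the
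kernel of the action of~$G_0$ on~$V_1$. The space~$V_0^K$ is zero or~$V_0$, and
$V_0^K \oplus V_1$ has even dimension, so~$K$ is trivial. Thus
$G_0 \cong \{\pm I\} \times A_5$, and~$V_0$ and~$V_1$ are the two different
three-dimensional representations of~$A_5$.

Let $c \in A_5$ have order five. By the Frattini argument some
$t \in G \setminus G_0$ normalizes~$\langle c \rangle$. Since~$t$ exchanges~$V_0$
and~$V_1$, we have $tct^{-1} = c^{\pm2}$, and so~$t^2$ inverts~$c$. Therefore~$t^2$
acts as a reflection on the plane of rotation of~$c$ in~$V_0$. As
$\det(t^2|_{V_0}) = -\det t = -1$, it fixes the axis of~$c$ pointwise. Hence~$t$
acts on the plane~$V^c$ as an involution which exchanges the two axes, and
$\langle c,t \rangle$ fixes exactly a line. This is a contradiction.

So every normal subgroup~$N$ has $V|_N \cong U^{\oplus q}$ with~$U$ irreducible.
The type of~$U$ is not quaternionic, since $4 \nmid 6$. It is not complex, since the
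center of the commutant of~$N$ would contain a complex structure normalized
by~$G$. If $q = 2$ or $q = 3$, then the commutant or the linear span of~$N$,
respectively, is a copy of the algebra of real $2 \times 2$ matrices. It is closed
under transposition, and its skew elements form a line. This line again contains
a complex structure normalized by~$G$. Thus either $N \subset \{\pm I\}$, or~$N$
acts absolutely irreducibly.

Finally, choose~$N$ such that $N/\{\pm I\}$ is a minimal normal subgroup of
$G/\{\pm I\}$. Then~$V$ is even and absolutely irreducible for~$N$, so~$N$ is not
solvable. Hence $N = \pm N'$, where~$N'$ is a central product of quasi-simple
groups which are conjugate in~$G$. The complexification of~$V$ is a tensor product
of representations of these factors, all of the same degree. Since six is not a
proper power, $N'$ is quasi-simple. By the list above, $V$ is not even.
\end{proof}

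\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The first claim follows from Theorem~\ref{thm:ext} and
Lemma~\ref{lem:tests}(a). If~$d$ is odd, the trivial subgroup shows that~$V$ is
not even. For $d = 2$ this follows from~(E2), because~$SO(2)$ commutes with a
complex structure. For $d = 6$ it is Proposition~\ref{prop:six}.
\end{proof}

\subsection{An even representation of dimension two modulo four}

\begin{proof}[Proof of Proposition~\ref{prop:twomodfour}]
Let $U \subset \Q^{33}$ be the hyperplane of vectors with coordinate sum zero,
let $W = \Lambda^{16}U$, and let $V = W \otimes \R$. Its dimension is
$\binom{32}{16} = 601080390$. The group~$S_{33}$ acts absolutely irreducibly
on~$V$, as it does on every exterior power of its standard representation. The
Hodge star~$*$ on~$V$ satisfies $*^2 = I$. It commutes with even permutations and
anticommutes with odd ones. Since the Gram determinant of~$U$ is~$33$ up to
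squares, $s = \sqrt{33}\,*$ preserves~$W$. Define the group
\[
  G = \{ \pm\pi : \pi \mbox{ even} \} \cup \{ \pm\pi * : \pi \mbox{ odd} \} .
\]
The commutant of the index two subgroup $A_{33} \subset S_{33}$ has dimension at
most two, so it is spanned by~$I$ and~$*$. As~$\pi*$ anticommutes with~$*$ for
odd~$\pi$, the group~$G$ acts absolutely irreducibly.

Let $H \subset G$, let $H_0 = H \cap \pm A_{33}$, and let $W_0 = W^{H_0}$. The
operator~$s$ makes~$W_0$ a vector space over~$\Q(\sqrt{33})$, so $\dim_\Q W_0$ is
even. This settles the case $H = H_0$. Otherwise take
$h = \pm\pi* \in H \setminus H_0$. Then~$\pi$ normalizes~$H_0$ and preserves~$W_0$.
Since $-\pi^2 = h^2 \in H_0$, on~$W_0$ we have
\[
  s^2 = 33 , \qquad \pi^2 = -1 , \qquad \pi s = -s\pi .
\]
These relations define a quaternion division algebra over~$\Q$, because~$33$ is
not a sum of two rational squares. Hence four divides $\dim_\Q W_0$. On
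$W_0 \otimes \R$ the involution~$h$ anticommutes with~$*$, and therefore
$\dim V^H = \frac12 \dim_\Q W_0$ is even.
\end{proof}

\section{Four-dimensional kernels}
\label{sec:four}

In this section we prove Theorem~\ref{thm:main}(b), so~$V$ is even and $d = 4$. By
Lemma~\ref{lem:tests}(b) we need a plane $E = V^H$ with $k_E \le 11$, and a nonzero
functional~$\gamma$ on~$\cP_{k_E}$ such that~$\Theta_P$ changes sign if
$\gamma(P) \ne 0$. If all~$\Theta_P$ with $P \in \cP_{k_E}$ have mean zero, then the
value of~$\Theta_P$ at a suitable point is such a functional. The mean vanishes
automatically in even degrees, where~$\Theta_P$ is odd. It thus suffices to
find~$E$ and an odd $k \le 11$ such that
\begin{equation} \label{eq:goal}
  \begin{array}{l}
  \Theta_P \not\equiv 0 \mbox{ for some } P \in \cP_k , \mbox{ and} \\[0.3ex]
  \Theta_P \mbox{ has mean zero for all equivariant } P
  \mbox{ of odd degree at most } k .
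  \end{array}
\end{equation}
We will achieve this in all cases but one, which is treated directly.

\subsection{Quaternionic preliminaries}

Identify~$V$ with~$\HH$, so that elements of $G \subset SO(4)$ act as
$x \mapsto lx\bar r$, see~\cite{CS}. Conjugation by~$l$ and~$r$ defines a pair of
rotations~$(a,b)$, and these pairs form a group
$\Gamma \subset SO(3) \times SO(3)$. A map of odd degree is equivariant under~$G$
if and only if it is invariant under~$\Gamma$. By Goursat's lemma, $\Gamma$ is the
fiber product of its projections~$\Gamma_1$ and~$\Gamma_2$ over a common quotient
$\Delta = \Gamma_1/N_1 \cong \Gamma_2/N_2$.

Let~$\cH_j$ denote the spherical harmonics of degree~$j$, and write~$(j,j')$ for
the representation $\cH_j \otimes \cH_{j'}$ of $SO(3) \times SO(3)$. By the
Clebsch--Gordan rule, the tangential parts on~$S$ of all homogeneous polynomial
maps of odd degree~$k$ form the multiplicity-free sum
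\begin{equation} \label{eq:fields}
  \bigoplus_{|j-j'| \le 1, \;\; 1 \le j+j' \le k+1} (j,j') ,
\end{equation}
in which the summands~$(j,j)$ consist of gradients. Absolute irreducibility says
that $(1,0)$, $(0,1)$, and $(1,1)$ contain no invariants. In particular,
neither~$\Gamma_i$ is cyclic. Moreover,
\begin{itemize}
\item[(D)] $\Gamma$ does not contain $\{(a,cac^{-1}) : a \in A\}$ for any noncyclic
group $A \subset SO(3)$ and $c \in SO(3)$.
\end{itemize}
Otherwise a subgroup of~$\pm G$ would be conjugate to a group of maps
$x \mapsto lx\bar l$ which fixes exactly the real axis, contrary to~(E1). Note
that every isomorphism between two Klein four-groups in~$SO(3)$, or between two
dihedral groups of order six, is a conjugation.

It follows that the groups~$\Gamma_i$ are not both among the polyhedral
groups~$\mathsf T$, $\mathsf O$, and~$\mathsf I$. Indeed, a nontrivial normal subgroup
of a polyhedral group contains a Klein four-group and has index at most six. So
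either both~$N_i$ would contain a Klein four-group, or~$\Gamma$ would be the graph
of an isomorphism, and both alternatives violate~(D).

After replacing~$x$ by~$\bar x$ if necessary, $\Gamma_1$ is therefore the dihedral
group~$D_m$ of order $2m \ge 4$. Let the unit vector~$e$ span its principal axis,
and define $\epsilon(a) = \pm1$ by $ae = \epsilon(a)e$. Under~$\Gamma_1$ we have
\[
  \cH_j = \epsilon^j \oplus U_1 \oplus \dots \oplus U_j ,
\]
where a rotation by~$\theta$ about~$e$ acts on the plane~$U_i$ as a rotation
by~$i\theta$. The quadratic Hopf map $n(x) = \bar x e x$ transforms by
$n \mapsto \epsilon(a)\,bn$.

Suppose that $(a,b) \in \Gamma$ is a pair of half-turns about unit vectors
$\hat a \perp e$ and~$\hat b$. For a suitable sign of~$\hat a$ the involution
$x \mapsto \hat a x \hat b^{-1}$ lies in~$G$. We always take~$E$ to be its fixed plane.
The map~$n$ sends $E \cap S$ at constant speed onto the great circle
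perpendicular to~$\hat b$. The mean of~$\Theta_P$ is a multiple of the circulation
of~$P$ along $E \cap S$, so it vanishes for gradients. It is also unchanged by
rotations about~$\hat a$ and about~$\hat b$. On the summand~$(j,j')$ it is therefore
a multiple of the functional
\begin{equation} \label{eq:circ}
  h \otimes h' \mapsto h(\hat a) \, h'(\hat b) .
\end{equation}

\subsection{The case of two dihedral groups}

Let~$\Gamma_2$ be dihedral, with corresponding data~$e'$, $\epsilon'$, and~$U_i'$. The
representations $\epsilon \oplus U_1$ and $\epsilon' \oplus U_1'$ have no trivial and
no common constituents. An invariant in~$(1,2)$ thus comes from a common
constituent of $\epsilon \oplus U_1$ and~$U_2'$.

If~$U_1$ is irreducible, this constituent can only be~$\epsilon$, because
$\det U_1 = \epsilon \ne \epsilon' = \det U_2'$. If~$U_1$ is reducible, then $m = 2$
and $\epsilon \oplus U_1$ is a sum of three distinct characters with product one.
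At most one of them occurs in~$U_2'$, since otherwise the third would
be~$\epsilon'$. Any of the three axes can then serve as~$e$, and we choose it so that
only~$\epsilon$ can occur. We choose~$e'$ in the same way.

Now all invariants in~$(1,2)$ have as first factor the linear form defined
by~$e$, and those in~$(2,1)$ have as second factor the one defined by~$e'$.
Since~$\epsilon$ and~$\epsilon'$ are nontrivial, some $(a,b) \in \Gamma$ has
$\epsilon(a) = \epsilon'(b) = -1$. Then $\hat a \perp e$ and $\hat b \perp e'$, so
\eqref{eq:circ} vanishes on these invariants. The invariant quartic
$(n \cdot e')^2$ is not constant on $E \cap S$. Its gradient completes the proof
of~\eqref{eq:goal} with $k = 3$.

\subsection{The case of a dihedral and a polyhedral group}

Let~$\Gamma_2$ be polyhedral. Then~$\Delta$ is trivial, $\Z_2$, or~$S_3$, and
$\Gamma_2 = \mathsf O$ in the last two cases. We choose coordinates such that~$N_2$
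contains the group~$K$ of half-turns about the coordinate axes.

The number~$m$ is odd. Otherwise~$D_m$ contains a Klein four-group, whose image
in~$\Delta$ has order at most two. If the image is trivial we match this group
with~$K$, and if not, with a group generated by two disjoint transpositions in
$\mathsf O \cong S_4$. Either choice violates~(D).

We also record that $\cH_1^K = 0$, that~$\cH_2^K$ is the plane of traceless
diagonal quadratic forms, and that~$\cH_3^K$ is spanned by $n_1n_2n_3$. The
group~$\mathsf O$ acts on the last two spaces by the two-dimensional
representation of~$S_3$ and by the sign character.

\paragraph{Case $\Gamma = D_m \times \mathsf T$.}
Take $\hat b = (0,0,1)$. For $k = 5$, every invariant in~\eqref{eq:fields} has
second factor~$n_1n_2n_3$, which vanishes at~$\hat b$. The quintic map
$P(x) = x\,(n_2n_3,n_3n_1,n_1n_2)$, in which the vector is read as an imaginary
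quaternion, is equivariant and tangent to~$S$. It does not vanish identically
on~$E$. Thus~\eqref{eq:goal} holds with $k = 5$.

\paragraph{Case $\Gamma = D_m \times \mathsf O$ or $\Gamma = D_m \times \mathsf I$.}
Take $\hat b = (0,0,1)$. The lowest positive degree of a harmonic invariant
under~$\Gamma_2$ is $j = 4$ or $j = 6$, respectively. By~(D) we have $m > j$, so
that~$\cH_{j-1}$ has no invariants under~$D_m$. For $k = 2j-1$, all invariants
in~\eqref{eq:fields} are therefore gradients. For~$\mathsf O$ consider
$n_1^4+n_2^4+n_3^4$, and for~$\mathsf I$ the product of the six linear forms in~$n$
defined by the fivefold axes. These are invariant polynomials of degree~$2j$
in~$x$ which are not constant on $E \cap S$. Thus~\eqref{eq:goal} holds with
$k = 7$ or $k = 11$.

\paragraph{Case of nontrivial $\Delta$.}
Since~$m$ is odd, $\epsilon(a)$ is the sign of $b \in \mathsf O$. Take
$\hat b = (1,-1,0)/\sqrt2$. The sextic $n_1n_2n_3$ is invariant, and on the great
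circle perpendicular to~$\hat b$ it equals $\frac12 \sin^2\vartheta \cos\vartheta$.
So it is not constant on $E \cap S$.

For $k = 5$, invariants which are not gradients can only lie in $(2,3)$, $(1,2)$,
or~$(3,2)$. There are none in~$(2,3)$, since $\cH_2 = 1 \oplus U_1 \oplus U_2$ does
not contain~$\epsilon$. The other two summands contain invariants only if
$\Delta = S_3$ and some~$U_i$ with $i \le 3$ is the two-dimensional representation
of~$\Delta$. This requires $m = 3$ or $m = 9$, and $m = 3$ violates~(D). Hence
\eqref{eq:goal} holds with $k = 5$, unless $\Delta = S_3$ and $m = 9$.

\paragraph{The remaining group.}
Let $\Delta = S_3$ and $m = 9$, and keep the same plane~$E$. For $k = 5$ the
invariants in~\eqref{eq:fields} are spanned by the gradient of~$n_1n_2n_3$ and by
one field~$Z$ in $U_3 \otimes \cH_2 \subset (3,2)$. In particular, $k_E$ is either
even, in which case we are done, or equal to five.

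View~$\HH$ as~$\C^2$ via left multiplication by $\R + \R e$, and fix an imaginary
unit quaternion $e_\perp \perp e$. The quintic tangent fields
$\overline{\psi(x)}\,e_\perp x$, where~$\psi$ is a complex quartic form, form a real
space of dimension ten. This space has type~$\cH_2$ under the second factor
of~$SO(3) \times SO(3)$, and rotations about~$e$ act on it with weight three.
By~\eqref{eq:fields} it equals $U_3 \otimes \cH_2$.

Consequently~$Z$ vanishes on at least one and at most four fibers of~$n$. The
corresponding points of the two-sphere form a set invariant under~$\mathsf T$, so
they are the vertices of a tetrahedron on the threefold axes. One of these
vertices is~$n(\omega_0)$ for some $\omega_0 \in E \cap S$. There
$\cos^2\vartheta = 1/3$, which is a nondegenerate critical point of
$\sin^2\vartheta\cos\vartheta$. Thus $\Theta_P(\omega_0) = 0$ for all $P \in \cP_5$,
and the derivative $\gamma(P) = \Theta_P'(\omega_0)$ along the circle is a nonzero
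functional. If $\gamma(P) \ne 0$, then~$\Theta_P$ changes sign. This completes the
proof of Theorem~\ref{thm:main}(b). \qed

\section{A crossing without bifurcation in dimension eight}
\label{sec:eight}

By Lemma~\ref{lem:tests}(c), it remains to find an absolutely irreducible group
which contains~$-I$ and commutes with a cubic map without real eigenvectors.

\subsection{The group and the cubic map}

For $x,y \in \C^2$ let $\langle x,y \rangle = x_1\bar y_1 + x_2\bar y_2$ and
$x^\perp = (-\bar x_2,\bar x_1)$. The map $x \mapsto x^\perp$ is antilinear, it
commutes with~$SU(2)$, and it satisfies $\langle x,x^\perp \rangle = 0$ and
$x^{\perp\perp} = -x$. Let $Q_8 \subset SU(2)$ be generated by
\[
  q_1(x_1,x_2) = (ix_1,-ix_2) \quad\mbox{ and }\quad q_2(x_1,x_2) = (-x_2,x_1) .
\]
On the real vector space $V = \C^2 \times \C^2$, let~$G$ be generated by the
diagonal action of~$Q_8$ and by
\[
  c(x,y) = (\zeta x,\zeta^3 y) , \qquad t(x,y) = (y,x^\perp) ,
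  \qquad\mbox{where } \zeta = e^{2\pi i/5} .
\]
One has $tc = c^3t$ and $t^4 = -I$, and~$Q_8$ commutes with~$c$ and~$t$. Hence~$G$ has
order $5 \cdot 8 \cdot 8/2 = 160$.

The action is absolutely irreducible. Indeed, the eigenvalues
$\zeta^{\pm1}$ and~$\zeta^{\pm3}$ are distinct, so a real linear map which commutes
with~$c$ preserves both factors and is complex linear on each. If it commutes
with~$Q_8$, it is a pair of complex scalars. If it also commutes with~$t$, these
scalars are equal and real.

Let $\sigma = \operatorname{diag}(1,-1)$, and put
\[
  m(x) = -2x_1x_2 , \qquad
  A(x) = 2\,(\bar x_1 x_2^2, \; x_1^2 \bar x_2) , \qquad
  Q(x) = 2\,(-x_2^3, \; x_1^3) .
\]
For $\tau > 0$ define the cubic maps
\begin{equation} \label{eq:cubic}
\begin{aligned}
  \Phi(x,y) &= \langle y,x \rangle x^\perp
    + \tau \, \overline{m(x)} \, \sigma y
    + \tau \langle x,y^\perp \rangle y^\perp
    + \tau^2 A(x) - \frac{\tau^3}{1+\tau} \, Q(y)^\perp , \\
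  C_\tau(x,y) &= \left( \Phi(x,y), \; \Phi(y,x^\perp) \right) .
\end{aligned}
\end{equation}

\begin{lemma} \label{lem:equiv}
The map~$C_\tau$ is equivariant under~$G$.
\end{lemma}

\begin{proof}
The first and third terms of~$\Phi$ commute with all of~$SU(2)$. Direct
substitution shows that~$A$ and~$Q$ commute with~$q_1$ and~$q_2$. The form~$m$ and
the matrix~$\sigma$ are both preserved by~$q_1$, and both change sign under~$q_2$.
Thus~$\Phi$ and~$C_\tau$ commute with~$Q_8$.

As a polynomial in $x,\bar x,y,\bar y$, the map~$\Phi$ has real coefficients. Since
$x^\perp = \overline{q_2x}$, it follows that
$\Phi(x^\perp,y^\perp) = \Phi(x,y)^\perp$. This is equivalent to
$C_\tau \circ t = t \circ C_\tau$.

Under~$c$, the first four terms of~$\Phi$ are multiplied by~$\zeta$, and the last
one by $\zeta^{-9} = \zeta$. The second component of~$C_\tau \circ c$ is then
$\Phi(\zeta^3y,\zeta^9x^\perp) = \zeta^3\Phi(y,x^\perp)$, as required.
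\end{proof}

\subsection{Excluding real eigenvectors}

For $\tau = 0$ the real eigenvectors of~\eqref{eq:cubic} are exactly the nonzero
vectors with $x = 0$ or $y = 0$. The remaining terms are chosen so that near these
two subspaces the eigenvector equation forces one complex number to be both
almost real and almost imaginary.

\begin{proposition} \label{prop:eight}
For all sufficiently small $\tau > 0$, the map~$C_\tau$ has no real eigenvector.
\end{proposition}

\begin{proof}
Suppose that $C_\tau(x,y) = \tau^2\mu\,(x,y)$ with $\mu \in \R$ and $(x,y) \ne 0$.
Applying~$t$ if necessary and rescaling, we may assume $|y| \le |x| = 1$. Then~$x$
and~$x^\perp$ form an orthonormal basis of~$\C^2$, and we write
\[
  y = \tau^2 z , \qquad z = \alpha x + \beta x^\perp , \qquad
  z^\perp = -\bar\beta x + \bar\alpha x^\perp , \qquad |z| \le \tau^{-2} .
\]
All constants in the $O$-terms below are absolute.

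\medskip\noindent
{\em Step 1: Identities.} Let $n = |x_1|^2 - |x_2|^2$ and $m = m(x)$, so that
$n^2 + |m|^2 = 1$. Set
\[
  w = 4\bar x_1^2x_2^2 , \qquad \rho = \re w , \qquad
  \eta = 2(x_1^3\bar x_2 - \bar x_1x_2^3) , \qquad \chi = 2(x_1^4+x_2^4) .
\]
Taking inner products with~$x$ and~$x^\perp$ gives
\[
  \sigma x = nx + mx^\perp , \quad
  \sigma x^\perp = \bar m x - nx^\perp , \quad
  A(x) = \rho x + \eta x^\perp , \quad
  Q(x) = \eta x + \chi x^\perp .
\]
Expanding in~$x_1$ and~$x_2$, one also finds
\begin{equation} \label{eq:id}
  |\chi|^2 = \rho^2 + 4n^2 , \qquad
  \bar m \eta = -n\rho + i \im w , \qquad
  (\im w)^2 = (1-n^2)^2 - \rho^2 .
\end{equation}

\medskip\noindent
{\em Step 2: The equations.} Divide the first component of the eigenvector
equation by~$\tau^2$ and the second one by~$\tau^4$. Using
$Q(x^\perp)^\perp = -Q(x)$ and $\tau^2|z| \le 1$, we obtain
\begin{align*}
  \mu x &= \alpha x^\perp + \tau \bar m \, \sigma z + A(x) + O(\tau^3|z|^2) , \\
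  \mu z &= \bar\beta z^\perp + \tau \, \overline{m(z)} \, \sigma x^\perp
    + \frac{\alpha}{\tau} \, x + \frac{Q(x)}{\tau(1+\tau)} + O(\tau^2|z|^2) .
\end{align*}
Let $s = n\alpha + \bar m\beta$, so that
$\bar m \, \sigma z = \bar m s \, x + (\alpha - ns) \, x^\perp$. The components of
the first equation are
\begin{align}
  \mu &= \rho + \tau \bar m s + O(\tau^3|z|^2) , \label{eq:1} \\
  (1+\tau)\alpha + \eta &= \tau n s + O(\tau^3|z|^2) . \label{eq:2}
\end{align}
The $x$-component of the second equation contains the term
$((1+\tau)\alpha+\eta)/(\tau(1+\tau))$, into which we insert~\eqref{eq:2}. The
components of the second equation then become
\begin{align}
  \mu\alpha &= -\bar\beta^2 + \tau \bar m \, \overline{m(z)}
    + \frac{ns}{1+\tau} + O(\tau^2|z|^2) , \label{eq:3} \\
  \mu\beta &= \bar\alpha\bar\beta - \tau n \, \overline{m(z)}
    + \frac{\chi}{\tau(1+\tau)} + O(\tau^2|z|^2) . \label{eq:4}
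\end{align}

\medskip\noindent
{\em Step 3: A priori bounds.} Equations~\eqref{eq:1} and~\eqref{eq:2} give
$|\mu| + |\alpha| = O(1+\tau|z|)$. Together with~\eqref{eq:3} this yields
\[
  |z|^2 = |\alpha|^2 + |\beta|^2 = O(1 + |z| + \tau|z|^2) .
\]
For small~$\tau$ the quantities~$z$ and~$\mu$ are therefore~$O(1)$. Now~\eqref{eq:4}
and the first identity in~\eqref{eq:id} show that
\begin{equation} \label{eq:boot}
  |\rho| + |n| = O(|\chi|) = O(\tau|\beta| + \tau^2) .
\end{equation}
In particular~$\rho$ and~$n$ are~$O(\tau)$. Then~\eqref{eq:1} gives
$\mu = O(\tau)$, and~\eqref{eq:3} gives $\beta = O(\tau^{1/2})$. A second use
of~\eqref{eq:boot}, followed by~\eqref{eq:1} and~\eqref{eq:2}, leads to
\begin{equation} \label{eq:sizes}
  \rho, \, n = O(\tau^{3/2}) , \qquad s = O(\tau^{1/2}) , \qquad
  \mu = O(\tau^{3/2}) , \qquad \alpha = -\eta + O(\tau) .
\end{equation}

\medskip\noindent
{\em Step 4: The contradiction.} Since~$m(\cdot)$ is a complex quadratic form,
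$m(z) = \eta^2 m + O(\tau^{1/2})$. By~\eqref{eq:sizes}, the complex conjugate
of~\eqref{eq:3} thus reads $\beta^2 = \tau m^2\eta^2 + O(\tau^{3/2})$. Put
$\omega = \bar m^2\beta$. From~\eqref{eq:id} and~\eqref{eq:sizes} we have
$|m|^2 = 1 + O(\tau^3)$ and $(\bar m\eta)^2 = -1 + O(\tau^3)$, and hence
\begin{equation} \label{eq:imag}
  \omega^2 = \tau |m|^4 (\bar m\eta)^2 + O(\tau^{3/2}) = -\tau + O(\tau^{3/2}) .
\end{equation}
On the other hand, $\mu$ and~$\rho$ are real, and
$\bar m s = \omega + \bar m n\alpha$. The imaginary part of~\eqref{eq:1} therefore
gives $\im\omega = O(\tau^{3/2})$. It follows that
$\re(\omega^2) \ge -(\im\omega)^2 = -O(\tau^3)$, which contradicts~\eqref{eq:imag}
for small $\tau > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\cU \subset \cP_3$ be the set of maps without real eigenvectors. It is open
because~$S$ is compact, and it contains $C = C_\tau$ for small $\tau > 0$ by
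Lemma~\ref{lem:equiv} and Proposition~\ref{prop:eight}. Since $-I \in G$, the
claim follows from Lemma~\ref{lem:tests}(c).

For dimension~$8q$, let the wreath product $G \wr S_q$ act on~$V^{\oplus q}$. This
action is absolutely irreducible and contains~$-I$. The cubic map
$(v_1,\dots,v_q) \mapsto (C(v_1),\dots,C(v_q))$ is equivariant. It has no real
eigenvector, since any nonzero component of one would be a real eigenvector
of~$C$.
\end{proof}

\addcontentsline{toc}{section}{References}
\footnotesize
\begin{thebibliography}{99}

\bibitem{BSW} M.~Breden, E.~Sander, and T.~Wanner.
Validation of symmetry induced bifurcation points in nonlinear diffusion
problems. arXiv:2609.38629, 2026.

\bibitem{CL} P.~Chossat and R.~Lauterbach.
{\em Methods in Equivariant Bifurcations and Dynamical Systems}.
World Scientific, 2000.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and
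R.~A. Wilson. {\em Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem{CS} J.~H. Conway and D.~A. Smith.
{\em On Quaternions and Octonions}. A~K Peters, 2003.

\bibitem{DW} M.~Dellnitz and B.~Werner.
Computational methods for bifurcation problems with symmetries, with special
attention to steady state and Hopf bifurcation points.
{\em J. Comput. Appl. Math.}, 26:97--123, 1989.

\bibitem{Field} M.~Field.
Symmetry breaking for compact Lie groups.
{\em Mem. Amer. Math. Soc.}, 120(574), 1996.

\bibitem{Ghanem} Z.~Ghanem.
The Ize conjecture redux: A parity criterion for global equivariant bifurcation
guarantees. arXiv:2606.05425, 2026.

\bibitem{GSS} M.~Golubitsky, I.~Stewart, and D.~G. Schaeffer.
{\em Singularities and Groups in Bifurcation Theory, Volume~II}. Springer, 1988.

\bibitem{HM} G.~Hiss and G.~Malle.
Low-dimensional representations of quasi-simple groups.
{\em LMS J. Comput. Math.}, 4:22--63, 2001. Corrigenda, 5:95--126, 2002.

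\bibitem{Komiya} K.~Komiya.
A necessary and sufficient condition for the existence of non-singular
$G$-vector fields on $G$-manifolds. {\em Osaka J. Math.}, 13:537--546, 1976.

\bibitem{La} R.~Lauterbach.
Equivariant bifurcation and absolute irreducibility in~$\R^8$: A contribution to
the Ize conjecture. arXiv:1210.2420, 2012.

\bibitem{LM} R.~Lauterbach and P.~Matthews.
Do absolutely irreducible group actions have odd dimensional fixed point spaces?
arXiv:1011.3986, 2010.

\bibitem{LS} R.~Lauterbach and S.~Schwenker.
Equivariant bifurcations in $4$-dimensional fixed point spaces.
arXiv:1511.00545, 2015.

\bibitem{LSW} J.-P. Lessard, E.~Sander, and T.~Wanner.
Rigorous continuation of bifurcation points in the diblock copolymer equation.
{\em J. Comput. Dyn.}, 4:71--118, 2017.

\bibitem{NSS} J.~M. Neuberger, N.~Sieben, and J.~W. Swift.
A bifurcation lemma for invariant subspaces. arXiv:2308.10448, 2023.

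\bibitem{RSW} P.~Rizzi, E.~Sander, and T.~Wanner.
Cyclic symmetry induced pitchfork bifurcations in the diblock copolymer model.
arXiv:2212.08492, 2022.

\bibitem{Ruan} H.~Ruan.
Fixed points in absolutely irreducible real representations.
{\em Illinois J. Math.}, 55:1551--1567, 2011.

\bibitem{WS} B.~Werner and A.~Spence.
The computation of symmetry-breaking bifurcation points.
{\em SIAM J. Numer. Anal.}, 21:388--399, 1984.

\end{thebibliography}
\end{document}
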